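\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\vd}{\chi'_{\mathrm{vd}}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\capa}{cap}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title{On the Burris--Schelp Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring of a graph $G$ is vertex-distinguishing if no two
vertices see the same set of colors. If $G$ has $n_d$ vertices of degree $d$,
such a coloring needs at least $k$ colors, where $k=k(G)$ is the least integer
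with $\binom kd\ge n_d$ for every $d\ge1$. Burris and Schelp conjectured in
1997 that $k+1$ colors suffice whenever such a coloring exists. The best
earlier bound known to us that holds for all graphs is $5.5k+6.5$. We prove
that $k+O(k^{2/3}(\log k)^{1/3})$ colors suffice, with an absolute implied
constant. This establishes the asymptotic form of the conjecture, with no
assumption on the degrees. The proof treats the question as a non-uniform
Baranyai problem: we first solve a system of capacity inequalities indexed by
types, and then realize the solution by a coloring.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and multigraphs have no loops unless stated
otherwise. In an edge-coloring, a vertex \emph{sees} the set of colors on its
edges. A proper edge-coloring is \emph{vertex-distinguishing} if distinct
vertices see distinct sets. A graph has such a coloring exactly when it has no
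isolated edge and at most one isolated vertex. We call these graphs
\emph{admissible}, and write $\vd(G)$ for the least number of colors needed.

A vertex of degree $d$ sees a $d$-set. So if $G$ has $n_d$ vertices of degree
$d$, then $\vd(G)\ge k(G)$, where
\[
  k(G):=\min\Bigl\{k:\ \binom kd\ge n_d\ \text{ for all }d\ge1\Bigr\}.
\]
Note that $\Delta(G)\le k(G)$ and $|V(G)|\le2^{k(G)}$. The parameter $\vd$ was
introduced by Burris and Schelp \cite{BS} and, under the name observability, by
\v Cern\'y, Hor\v n\'ak, and Sot\'ak \cite{CHS}. The central question about it
is whether the counting bound is always within one of the truth.

\begin{conjecture}[Burris--Schelp \cite{BS}]\label{conj}
Every admissible graph $G$ satisfies $\vd(G)\le k(G)+1$.
\end{conjecture}

Bazgan, Harkat-Benhamdine, Li, and Wo\'zniak \cite{BHLW} proved that
$\vd(G)\le|V(G)|+1$. Balister, Bollob\'as, and Schelp \cite{BBS} verified the
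conjecture for unions of cycles and for unions of paths, and Balister, Riordan,
and Schelp \cite{BRS} treated certain regular graphs of low degree. Balister,
Kostochka, Li, and Schelp \cite{BKLS} verified it when
$\Delta(G)\ge\sqrt{2|V(G)|}+4$ and $\delta(G)\ge5$. For arbitrary graphs, the
strongest bound in terms of $k(G)$ that we know of is the following.

\begin{proposition}[Gao--Shan--Wang--Zhou \cite{GSWZ}]\label{prop:old}
Every admissible graph $G$ satisfies $\vd(G)\le\lfloor5.5\,k(G)+6.5\rfloor$.
\end{proposition}

Our main result lowers the leading constant to its optimal value $1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every admissible graph $G$ with at
least one edge satisfies
\[
  k\le\vd(G)\le k+Ck^{2/3}(\log k)^{1/3},\qquad\text{where }k=k(G).
\]
\end{theorem}

Thus the degree sequence alone determines $\vd$ asymptotically.

\begin{corollary}\label{cor}
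Let $G$ be an admissible graph on $n$ vertices, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] We have $\vd(G)=(1+o(1))k(G)$.
\item[(ii)] If $G$ is $d$-regular, with $d\ge2$ fixed, then
$\vd(G)=(d!\,n)^{1/d}+O\bigl(n^{2/(3d)}(\log n)^{1/3}\bigr)$.
\end{enumerate}
\end{corollary}

For example, every cubic graph has $\vd(G)=(1+o(1))(6n)^{1/3}$. We do not
obtain the additive constant of Conjecture~\ref{conj}, and for the special
classes in which that conjecture is known our bound adds nothing.

A vertex-distinguishing coloring with $K$ colors embeds $V(G)$ in a union of
levels of the Boolean lattice on $[K]$. This suggests the method used to
factorize such unions, which originates with Baranyai \cite{Baranyai} and was
formulated for types by He, Huang, and Ma \cite{HHM}. Our outline resembles the scheme of
Gao and Li \cite{GL}: pass to types, set aside a sparse family of defects,
check capacity inequalities, and realize the numerical solution by
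equalization. Their gcd-peeling step has no counterpart here, because we
allow spare colors. On the other hand, each edge now affects two sets at once,
and the usual realization by flows does not apply.

The proof has two parts. First we split the edges at random among $q$ palettes
and a small reserve, so that no type is used much beyond its capacity. Then we
color the palettes in order. Kempe changes, in the manner of \cite{BKLS},
spread the vertices of each type evenly over the available sets, but only up to
an additive error. To remove this error, we identify vertices that still see
the same set just before their last edges are colored, and color the resulting
multigraph properly. The defect vertices are separated by the reserve.
Section~\ref{sec:2} contains the definitions and tools, and
Section~\ref{sec:3} the two parts of the proof.

\section{Preliminaries}\label{sec:2}

\subsection{Types and capacities}

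Logarithms are natural, $(x)_j=x(x-1)\cdots(x-j+1)$, and $E(v)$ is the set of
edges at $v$. Until Section~\ref{sec:end}, $G$ is an admissible graph without
isolated vertices and $k=k(G)$ exceeds a large absolute constant. Put
\[
  q:=\Bigl\lfloor\frac1{10}\Bigl(\frac k{\log k}\Bigr)^{1/3}\Bigr\rfloor,\quad
  a:=\frac k{q^2},\quad
  P:=\Bigl\lceil\frac kq+700a\Bigr\rceil,\quad
  \beta:=\Bigl\lceil\frac{10^4k}q\Bigr\rceil,\quad
  \rho:=\frac{100}q .
\]
We will use $q$ palettes of $P$ colors each and a reserve of $2\beta$ colors.
We have
\begin{equation}\label{eq:par}
  a\ge1000\,q\log k,\qquad k/q\le P\le2k/q .
\end{equation}

A \emph{splitting} is a partition $E(G)=G_1\cup\dots\cup G_q\cup F$. The
\emph{type} of a vertex $v$ is $\tau(v)=(d_1,\dots,d_q;f)$, where $d_p$ and $f$
are its degrees in $G_p$ and $F$. The \emph{degree} of this type is
$d=f+\sum_pd_p$. A vertex or type is \emph{ordinary} if $f=0$ and a
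\emph{defect} otherwise. Let $N_\tau$ be the number of vertices of type $\tau$,
and put
\[
  \capa(\tau):=\prod_{p=1}^q\binom P{d_p},\qquad
  \lambda_\tau:=\frac{(k)_d\,\rho^f}{q^{d-f}\,f!\,\prod_pd_p!}.
\]

\begin{definition}\label{def:feasible}
A splitting is \emph{feasible} if the following hold for every type
$\tau=(d_1,\dots,d_q;f)$ that occurs, where $d$ is the degree of $\tau$.
\begin{enumerate}
\item[(F1)] We have $d_p\le d/q+a$ for all $p$, and $f\le600k/q$.
\item[(F2)] If $\tau$ is ordinary, then $d\le q$ and the last nonzero $d_p$
equals $1$. We call this $p$ the \emph{last index} of $\tau$. The edge of $G_p$
at a vertex of type $\tau$ is the \emph{last edge} of that vertex.
\item[(F3)] If $vw\in E(G)$, and no edge of $F\setminus\{vw\}$ meets $v$ or
$w$, then $\tau(v)\ne\tau(w)$.
\item[(F4)] We have $N_\tau\le(1+2/q)\lambda_\tau+40qd^2\log k$.
\item[(F5)] If $\tau$ and $\sigma$ are ordinary types of degree at least $2$,
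then at most $3\lambda_\tau/q+40q^2d^2\log k$ vertices of type $\tau$ are joined
by their last edge to a vertex of type $\sigma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cap}
Let $\tau=(d_1,\dots,d_q;f)$ be a type of degree $d$ that occurs in a feasible
splitting.
\begin{enumerate}
\item[(a)] We have $\capa(\tau)\ge(d-f+1)^2$ and
$\lambda_\tau\le\capa(\tau)(\rho k)^f/f!$.
\item[(b)] Suppose that $\tau$ is ordinary, and put
$\capa^-(\tau):=\capa(\tau)/P$. Then
\[
  \capa^-(\tau)\ge d^2,\qquad
  \frac{\lambda_\tau}{\capa^-(\tau)}\le\frac kq-\frac{(d-1)a}2 .
\]
If $d\ge2$, then also $\capa^-(\tau)\ge Pd^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\binom Pj\ge(j+1)^2$ for $0\le j\le P-3$, and
$\binom Pj\ge P(j+1)^2/4$ for $1\le j\le q$. By (F1), every $d_p$ is at most
$P-3$. The three lower bounds on capacities now follow from
$\prod(d_p+1)\ge1+\sum d_p$, where in (b) the last index is omitted.

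For the rest of (a), put $d':=d-f$ and $b:=d/q+a$. The case $d'=0$ is
immediate. Otherwise write $\prod_p(P)_{d_p}=\prod_{j=0}^{d'-1}(P-i_j)$ with
$0\le i_0\le i_1\le\cdots$. For an integer $0\le i\le b$, the number of $j$
with $i_j<i$ is $\sum_p\min\{d_p,i\}\ge d'i/b$. Taking $i=i_j$ gives
\[
  i_j\le\frac{jb}{d'}\le\frac jq+\frac fq+a\le\frac jq+601a .
\]
Hence $P-i_j\ge(k-j)/q$, so that
$\capa(\tau)\ge(k)_{d'}/(q^{d'}\prod_pd_p!)$. Since $(k)_d\le(k)_{d'}k^f$, this
proves (a).

For the rest of (b), note that $\lambda_\tau\le(k/q)^d/\prod_pd_p!$ and
$\capa^-(\tau)\ge(P-q)^{d-1}/\prod_pd_p!$. Also $P-q\ge(k/q)(1+1/q)$. As
$d\le q$, we obtain
\[
  \frac{\lambda_\tau}{\capa^-(\tau)}\le\frac kq\Bigl(1+\frac1q\Bigr)^{-(d-1)}
  \le\frac kq\Bigl(1-\frac{d-1}{2q}\Bigr).\qedhere
\]
\end{proof}

\subsection{Earlier results and a tail bound}

For a multigraph $H$, let $\Gamma(H)$ be the maximum of $e(X)/j$ over all
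$j\ge1$ and all sets $X$ of $2j+1$ vertices, where $e(X)$ counts the edges
inside $X$. We need the following weak form of a theorem of Scheide
\cite{Scheide} and of Chen, Yu, and Zang \cite{CYZ}.

\begin{theorem}\label{thm:edge}
Every multigraph $H$ has a proper edge-coloring with at most
$\max\{\Delta(H)+\sqrt{\Delta(H)}+1,\ \lceil\Gamma(H)\rceil\}$ colors.
\end{theorem}

We use the local lemma \cite{EL} together with its standard conditional form;
see \cite{HSS}.

\begin{theorem}\label{thm:lll}
Let $\mathcal B$ be a finite family of events determined by independent random
variables, and let $0<x<1$. Suppose that each member shares variables with at
most $m$ other members and has probability at most $x(1-x)^m$. Then with
positive probability no member occurs. Moreover, if an event $A$ shares
variables with at most $m'$ members, then
$\Prob(A\mid\text{no member occurs})\le(1-x)^{-m'}\Prob(A)$.
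\end{theorem}

The next lemma is a well-known form of Chernoff's bound.

\begin{lemma}\label{lem:tail}
Let $X$ be the number of the events $A_1,\dots,A_m$ that occur. Suppose that
$\Prob(\bigcap_{i\in I}A_i)\le\prod_{i\in I}\theta_i$ for all $I\subseteq[m]$,
and put $\lambda=\sum_i\theta_i$. Then, for $0<t\le1$ and $y>0$,
\[
  \Prob\bigl(X>(1+t)\lambda+2y/t\bigr)\le e^{-y}.
\]
\end{lemma}

\begin{proof}
We have $\mathbb E(1+t)^X=\sum_It^{|I|}\Prob(\bigcap_{i\in I}A_i)\le
e^{t\lambda}$. Apply Markov's inequality, using
$\log(1+t)\ge t/(1+t)\ge t/2$.
\end{proof}

\subsection{Equalization and tie-breaking}

The first lemma replaces Baranyai's equalization step. It is a variant, for
multigraphs with prescribed vertex classes, of the balancing theorem of
Balister, Kostochka, Li, and Schelp \cite{BKLS}, and the use of Kempe changes
is theirs.

\begin{lemma}\label{lem:kempe}
Let $H$ be a multigraph that has a proper edge-coloring with $P$ colors.
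Partition $V(H)$ into classes, each consisting of vertices of equal degree.
Then $H$ has a proper edge-coloring with $P$ colors in which, for every class
$C$ of degree $j$, each set is seen by at most $|C|/\binom Pj+2j$ members
of~$C$.
\end{lemma}

\begin{proof}
Let $n(C,S)$ be the number of members of $C$ that see $S$. Choose a proper
coloring that minimizes $\sum_{C,S}n(C,S)^2$, and fix two colors
$\alpha,\gamma$. The vertices that see exactly one of them are the ends of the
maximal paths colored with $\alpha$ and $\gamma$.

Form an auxiliary multigraph $Q$, with loops allowed, on the pairs $(C,R)$ with
$\alpha,\gamma\notin R$. Each of these paths becomes an edge of $Q$: an end
that lies in $C$ and sees $R\cup\{\alpha\}$ or $R\cup\{\gamma\}$ is attached to
$(C,R)$, with sign $+1$ or $-1$ respectively. The sum of the signs at
$z=(C,R)$ is
\[
  \delta(z)=n(C,R\cup\{\alpha\})-n(C,R\cup\{\gamma\}).
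\]
Interchanging the colors on one path reverses both signs of the corresponding
edge. Under such changes the minimized sum equals $\frac12\sum_z\delta(z)^2$
plus a constant.

Suppose that $|\delta(z)|\ge3$, and consider the component of $Q$ containing
$z$. Along any trail we can reverse edges one after another so that the two
signs at each passage through a vertex cancel. If the component has vertices
of odd degree, decompose it into trails so that each such vertex is an end of
exactly one trail. We then obtain $|\delta|\le1$ throughout the component,
which by parity is the least possible value at every vertex. Otherwise use an
Euler circuit. We then obtain $\delta=0$ except at one vertex, where
$|\delta|\le2$. In both cases $\sum\delta^2$ decreases, a contradiction.

Thus replacing one color of $S$ by another changes $n(C,S)$ by at most $2$.
Any two $j$-sets differ by at most $j$ replacements, and some $j$-set $S$ has
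$n(C,S)\le|C|/\binom Pj$.
\end{proof}

The second lemma separates vertices exactly when there is a constant factor to
spare. Its proof uses the counting technique of Rosenfeld \cite{Rosenfeld}.

\begin{lemma}\label{lem:tie}
Let $\beta\ge10$ be an integer, and let $F$ be a graph with
$\Delta(F)\le\beta/10$. Partition its non-isolated vertices into classes of
vertices of equal degree. Suppose that each class of degree $f$ has size at
most $\beta^f/(10f!)$, and that no class of degree $1$ contains two adjacent
vertices. Then $F$ has a proper edge-coloring with $2\beta$ colors in which the
members of each class see distinct sets.
\end{lemma}

\begin{proof}
Call a coloring of $A\subseteq E(F)$ \emph{good} if it is proper and any two
members of a class that have all their edges in $A$ see distinct sets. Let
$c(A)$ be the number of good colorings, so $c(\varnothing)=1$. We show by
induction on $|A|$ that $c(A)\ge\beta c_0$ for each $e\in A$, where
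$c_0:=c(A\setminus\{e\})$. The induction hypothesis gives
\[
  c(A\setminus B)\le\beta^{1-|B|}c_0\qquad(e\in B\subseteq A).
\]

There are $2\beta c_0$ colorings of $A$ that are good on $A\setminus\{e\}$. At
most $2\Delta(F)c_0$ of them are improper. In any other one that is not good,
an end $v$ of $e$ sees the same set as another member $w$ of its class, and
$E(v)\cup E(w)\subseteq A$. Let $f$ be their degree.

If $v$ and $w$ are not adjacent, the coloring is determined by its restriction
to $A\setminus E(v)$ and a bijection $E(v)\to E(w)$. This gives at most
$f!\beta^{1-f}c_0$ colorings for each $w$, and hence at most $\beta c_0/10$ for
each end $v$.

If $vw$ is an edge other than $e$, take $B=E(v)\setminus\{vw\}$ instead. This
gives at most $(f-1)!\beta^{2-f}c_0$ colorings for each $w$, and hence at most
$f!\beta^{2-f}c_0\le2c_0$ for each end $v$.

If $vw=e$, then $f\ge2$. Take $B=E(v)$ and also record the color of $e$. This
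gives at most $2\beta(f-1)!\beta^{1-f}c_0\le2c_0$ colorings.

In total, at most $(2\beta/5+6)c_0\le\beta c_0$ colorings are not good. This
completes the induction, and so $c(E(F))>0$.
\end{proof}

\section{Proof of the upper bound}\label{sec:3}

We first construct a feasible splitting and then turn it into a coloring.

\subsection{A feasible splitting exists}

\begin{theorem}\label{thm:split}
The graph $G$ has a feasible splitting.
\end{theorem}

\begin{proof}
Fix a linear order on $E(G)$. Give every edge a uniformly random \emph{label}
in $[q]$, and let every vertex of degree greater than $q$ \emph{pick} one of
its edges uniformly at random. All these choices are independent. Call an edge
$vw$ \emph{twinned} if $d(v)=d(w)\ge2$ and the labels on $E(v)\setminus\{vw\}$
and on $E(w)\setminus\{vw\}$ form the same multiset. Put an edge $e$ in $F$ if
one of the following holds.
\begin{enumerate}
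\item[(R1)] The edge $e$ is picked.
\item[(R2)] At one of the ends of $e$, its label equals the largest label of
an earlier edge at that end.
\item[(R3)] The edge $e$ is the latest member of
$(E(v)\cup E(w))\setminus\{vw\}$ for some twinned edge $vw$ with $d(v)\le40$.
\end{enumerate}
Put every other edge in $G_p$, where $p$ is its label.

Condition (F2) always holds. Indeed, (R1) makes every vertex of degree greater
than $q$ a defect, and (R2) does the same to every vertex whose largest label
is repeated.

\step{A product bound}
Let $I$ and $J$ be disjoint sets of edges, and prescribe labels on $I$. We
claim that
\begin{equation}\label{eq:product}
  \Prob(\text{$I$ receives the prescribed labels and }J\subseteq F)
  \le q^{-|I|}\rho^{|J|}.
\end{equation}
A given set $J_1\subseteq J$ consists of picked edges with probability at most
$(2/q)^{|J_1|}$, independently of the labels. Now reveal the labels in order.
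Given the earlier labels, at most $2$ values of the label of $e$ trigger (R2),
and at most $2\cdot39$ trigger (R3). Summing over $J_1$, we bound the left side
of \eqref{eq:product} by $q^{-|I|}(2/q+80/q)^{|J|}$, as required.

\step{Local conditions}
An event is \emph{local at $v$} if it is determined by the picks of the
vertices within distance $2$ of $v$ and the labels of the edges at these
vertices. The type of $v$ is determined by these variables. For each vertex
$v$, we declare the following events \emph{bad}. All are local at $v$.

The first is the event that some label occurs on more than $d(v)/q+a$ edges at
$v$, or that more than $600k/q$ edges at $v$ lie in $F$. Put
$s=\lceil600k/q\rceil$. By Chernoff's bound, \eqref{eq:par}, and
\eqref{eq:product}, its probability is at most
\[
  qe^{-k/(3q^3)}+\binom ks\rho^s\le qk^{-300}+2^{-s}\le k^{-10}.
\]
The others arise when $d(v)>40$. For each neighbor $w$, the event that $vw$ is
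twinned is bad. Conditioning on all labels except those of $40$ edges in
$E(v)\setminus\{vw\}$ shows that its probability is at most
$40!/q^{40}\le k^{-10}$.

Events that are local at $v$ and at $v'$ share a variable only if $v$ and $v'$
are within distance $5$. Since $\Delta(G)\le k$, a local event shares variables
with at most $2k^5(k+1)\le k^7$ bad events. Thus Theorem~\ref{thm:lll} applies
with $x=k^{-9}$. Let $\Prob^*$ denote probability conditioned on there being no
bad event. For any local events $A_1,\dots,A_j$,
\begin{equation}\label{eq:distort}
  \Prob^*(A_1\cap\dots\cap A_j)\le(1+2k^{-2})^j\,\Prob(A_1\cap\dots\cap A_j).
\end{equation}

If no bad event occurs, then (F1) holds. So does (F3). To see this, suppose
that $vw$ violates it. Then $d(v)=d(w)\ge2$, because $G$ has no isolated edge,
and $vw$ is twinned. This contradicts (R3) if $d(v)\le40$, and it is a bad
event otherwise.

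\step{Counting types}
Fix a type $\tau=(d_1,\dots,d_q;f)$ of degree $d$, and put
\[
  \theta:=\frac{d!\,\rho^f}{q^{d-f}\,f!\,\prod_pd_p!},\qquad y:=10d\log k .
\]
Then $n_d\theta\le\lambda_\tau$. Partition the vertices of degree $d$ into $2d$
independent sets, some possibly empty. The vertices in one such set have
pairwise disjoint edge sets. Hence, by \eqref{eq:product}, any $j$ of them all
have type $\tau$ with probability at most $\theta^j$. Using
\eqref{eq:distort}, apply Lemma~\ref{lem:tail} under $\Prob^*$ to each set,
with $t=1/q$. If none of these $2d$ applications fails, then
\[
  N_\tau\le(1+1/q)(1+2k^{-2})\lambda_\tau+4dqy,
\]
which implies (F4).

Now suppose that $\tau$ is ordinary, satisfies (F2), and has $d\ge2$. Fix a
residue $r$ modulo $q$. For a vertex $v$ of degree $d$, let $A_v$ be the event
that the following hold:
\begin{itemize}
\item each label $p$ occurs exactly $d_p$ times at $v$;
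\item the edge $vw$ with the largest label at $v$ has $2\le d(w)\le q$;
\item the labels at $w$ sum to $r$ modulo $q$.
\end{itemize}
Since $w$ has an edge not incident with $v$, we have $\Prob(A_v)\le\theta/q$.
An ordinary type $\sigma$ determines the sum of the labels at a vertex of that
type. So, for a suitable $r$, the event $A_v$ holds for every vertex $v$
counted in (F5).

Let $G'$ be the subgraph induced by the vertices of degree at most $q$. The
event $A_v$ depends only on the labels at $v$ and at its neighbors in $G'$.
Two such events therefore share a variable only if their vertices are within
distance $3$ in $G'$. Fewer than $2dq^2$ vertices are that close to $v$, so we
can partition these events into $2dq^2$ families, each mutually independent
under $\Prob$. Using \eqref{eq:distort}, apply Lemma~\ref{lem:tail} under
$\Prob^*$ to each family, with $t=1$. If no application fails, then at most
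$3\lambda_\tau/q+4dq^2y$ of the events $A_v$ occur. This is the bound in (F5).

There are at most $(q+1)^d\le k^d$ types of degree $d$. For each of them we
have applied Lemma~\ref{lem:tail} at most $2d+2dq^3\le k^3$ times, with failure
probability at most $k^{-10d}$ each time. Since $\sum_{d\ge1}k^{3-9d}<1$, some
outcome satisfies (F1)--(F5).
\end{proof}

\subsection{Feasibility implies colorability}

\begin{theorem}\label{thm:color}
If $G$ has a feasible splitting, then $\vd(G)\le qP+2\beta$.
\end{theorem}

\begin{proof}
We color $G_1,\dots,G_q$ in this order, using disjoint palettes of size $P$,
and then color $F$ with $2\beta$ new colors. The \emph{trace} of a vertex is
the set of colors on those of its edges that have already been colored. Put
\[
  D:=k/q+3a,\qquad \mu:=6a .
\]

\step{Cells}
We first divide the vertices of each type into \emph{cells}. If $\tau$ is a
defect type or has degree $1$, its vertices form a single cell.

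Let $\tau$ be ordinary of degree $d\ge2$. By (F4), \eqref{eq:par}, and
Lemma~\ref{lem:cap}(b),
\begin{equation}\label{eq:load}
  \frac{N_\tau}{\capa^-(\tau)}
  \le\Bigl(1+\frac2q\Bigr)\Bigl(\frac kq-\frac{(d-1)a}2\Bigr)+40q\log k
  \le D-\frac{(d-1)a}2 .
\end{equation}
This inequality also holds for ordinary types of degree $1$.

Let $v$ have type $\tau$ and last edge $vw$. The \emph{target} of $v$ is the
type $\tau(w)$ if $w$ is ordinary of degree at least $2$, and is the vertex $w$
otherwise. Group the vertices of type $\tau$ by target. By (F1), a group whose
target is a vertex has size at most $P\le\capa^-(\tau)$. By (F5) and
Lemma~\ref{lem:cap}(b), a group whose target is a type has size at most
\[
  \Bigl(3a+\frac{160q^2\log k}P\Bigr)\capa^-(\tau)\le(3a+1)\capa^-(\tau).
\]
Distribute the groups among $q$ cells, always adding the next group to a
currently smallest cell. Then the size of a cell $Z$ exceeds $N_\tau/q$ by at
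most the size of one group. Since $D/q\le2a$, we get
\begin{equation}\label{eq:cell}
  |Z|\le(5a+1)\capa^-(\tau).
\end{equation}

\step{Coloring one palette}
Suppose that $G_1,\dots,G_{p-1}$ have been colored. Consider the ordinary
vertices with last index $p$, and identify those that have the same type and
the same trace. Call the resulting vertices \emph{nodes}, and let $H_p$ be the
multigraph obtained from $G_p$ in this way. By (F3), it has no loops. At most
one node consists of vertices of degree $1$ in $G$; we call it the \emph{leaf
node}.

We show below that $H_p$ has a proper edge-coloring with $P$ colors. Granting
this, apply Lemma~\ref{lem:kempe} to $H_p$. Each node is a class by itself, and
two other vertices are in the same class if they have the same cell and the
same trace. The result is a proper coloring of $G_p$ in which the members of
each node receive distinct colors on their last edges.

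Let $Z$ be a cell of type $(d_1,\dots,d_q;f)$. Suppose that $G_1,\dots,G_j$
have been colored in this way, where $j$ is less than the last index if the
type is ordinary. Then each trace is shared by at most
\begin{equation}\label{eq:trace}
  \frac{|Z|}{\prod_{i\le j}\binom P{d_i}}
  +\min\Bigl\{2\sum_{i\le j}d_i,\ 4P\Bigr\}
\end{equation}
members of $Z$. Indeed, by Lemma~\ref{lem:kempe}, step $i$ divides the previous
bound by $\binom P{d_i}$ and adds $2d_i$. It changes nothing if $d_i=0$, and
otherwise $\binom P{d_i}\ge2$ and $d_i\le P$.

\step{Degrees and multiplicities}
We now bound the parameters of $H_p$, using \eqref{eq:trace} with $j=p-1$. By
(F1), a vertex that is not a node has degree at most $D$ in $H_p$. Consider a
node whose members have type $\tau$ of degree $d$. Its degree in $H_p$ is its
number of members. Summing \eqref{eq:trace} over at most $q$ cells and using
\eqref{eq:load} and \eqref{eq:par}, we bound this number by
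\[
  \frac{N_\tau}{\capa^-(\tau)}+2q(d-1)\le D .
\]
Thus $\Delta(H_p)\le D$.

Next let $u$ and $u'$ be vertices of $H_p$, neither of which is the leaf node.
If neither is a node, at most one edge joins them. If $u$ is a node, then all
members of $u$ whose last edges lead to $u'$ have the same target, and so lie
in one cell. By \eqref{eq:cell} and \eqref{eq:trace}, there are at most
$5a+1+2q\le\mu$ of them. Thus every edge multiplicity away from the leaf node
is at most $\mu$.

Let $X\subseteq V(H_p)$ have size $2j+1$. The degree bound gives the first
inequality below. For the second, delete one vertex of $X$, choosing the leaf
node if it is present:
\[
  \frac{e(X)}j\le D+\frac D{2j},\qquad
  \frac{e(X)}j\le\frac Dj+(2j-1)\mu .
\]
If $j\ge D/(4\mu)$, the first bound is at most $D+2\mu$. If
$2\le j<D/(4\mu)$, the second is at most $D$, and if $j=1$, it equals $D+\mu$.
Hence $\Gamma(H_p)\le D+2\mu$. Also $\sqrt D+1\le a$ by \eqref{eq:par}. By
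Theorem~\ref{thm:edge}, $H_p$ has a proper edge-coloring with at most
$D+2\mu+1\le P$ colors, as claimed.

\step{Defect vertices}
Once all the $G_p$ are colored, partition the defect vertices into classes by
type and trace. Consider a class of type $\tau$ of degree $d$, whose members
have degree $f\ge1$ in $F$. By (F1), $f\le\beta/10$, so
$\beta^{f-1}/f!\ge10^{f-1}\ge f^2$. Also $d\le(d-f+1)f$ and
$\rho k\le\beta/100$. By \eqref{eq:trace}, (F4), and Lemma~\ref{lem:cap}(a),
the size of the class is at most
\begin{align*}
  \frac{N_\tau}{\capa(\tau)}+4P
  &\le\frac{2(\rho k)^f}{f!}+40qf^2\log k+4P\\
  &\le\Bigl(\frac\beta{50}+a+4P\Bigr)\frac{\beta^{f-1}}{f!}
  \le\frac{\beta^f}{10f!}.
\end{align*}
By (F3), no class with $f=1$ contains two vertices that are adjacent in $F$.
So Lemma~\ref{lem:tie} gives a proper coloring of $F$ with $2\beta$ new colors
in which the members of each class see distinct sets.

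\step{Separation of all vertices}
The resulting coloring of $G$ is proper. Suppose that two vertices see the same
set. Since the palettes are disjoint, these vertices have the same type, and
they had the same trace at every stage. If they are ordinary, they were members
of one node, so their last edges have different colors. If they are defects,
they lie in one class of the preceding step, so they see different sets in $F$.
Both conclusions are contradictions.
\end{proof}

\subsection{Completion of the main theorem and proof of the corollary}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was noted in the introduction. An isolated vertex is the only
vertex that sees the empty set, so we may delete it. If $k$ is large, then
Theorems~\ref{thm:split} and~\ref{thm:color} give
\[
  \vd(G)\le qP+2\beta=k+O(k/q)=k+O\bigl(k^{2/3}(\log k)^{1/3}\bigr).
\]
If $k$ is bounded, then so is $|V(G)|\le2^k$, and giving every edge its own
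color uses a bounded number of colors. Since $k\ge\Delta(G)\ge2$, enlarging $C$
covers this case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $k(G)\ge\log_2n\to\infty$, so (i) follows from
Theorem~\ref{thm:main}. If $G$ is $d$-regular and $k=k(G)$, then
\[
  (k-d)^d\le(k-1)_d<d!\,n\le(k)_d\le k^d .
\]
Hence $(d!\,n)^{1/d}\le k<(d!\,n)^{1/d}+d$, and Theorem~\ref{thm:main}
gives~(ii).
\end{proof}

\section*{Declaration on the use of generative AI}

The arguments and text of this paper were produced by an AI system and have not
been independently refereed.

\end{document}
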